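\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ep}{\epsilon}

\title{The entropy of skew pentagram maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maps of polygons in $\PP^d$ in which a new vertex is the intersection of several disjoint diagonal subspaces. If no two of the diagonals contain chords of the same length, we prove that iteration never produces a cancellation, so the dynamical degree equals the number of vertices used. In the plane this proves Weinreich's conjecture that every truly skew pentagram map has dynamical degree 4. For two diagonals we give a complete classification in every dimension: the degrees grow polynomially for the bi-diagonal maps and exponentially for all others. This confirms, for these maps, the necessary condition for integrability conjectured by Khesin and Soloviev. Finally, we give a criterion for a skew map to be non-invertible on twisted $n$-gons.
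\end{abstract}

\tableofcontents

\section*{Introduction}

The pentagram map of Schwartz \cite{Sch} replaces a plane polygon by the polygon cut out by its shortest diagonals. It is integrable \cite{OST,Sol}, and so are its short-diagonal and dented analogues in $\PP^d$ \cite{KS1,KS2}. These maps belong to the family $T_{I,J}$ of \cite{KS2}, in which one intersects $d$ shifts of a single diagonal hyperplane. A projective duality makes every $T_{I,J}$ invertible. The paper \cite{KS2} asks whether a map of pentagram type can be non-integrable. It also points out that no duality is known for the maps of Mar\'i Beffa \cite{MB}, which intersect a chord with a hyperplane.

In \cite{KS3} Khesin and Soloviev allowed the intersected diagonals to have different shapes, and called the resulting maps \emph{skew}. On the basis of numerical experiments they conjectured that a skew map, or a still more general ``universal'' map, can be integrable only if it is equivalent to some $T_{I,J}$. On the positive side, Izosimov and Khesin \cite{IK} proved integrability of the \emph{bi-diagonal} maps. These intersect two diagonals indexed by arithmetic progressions with the same difference, and they are of type $T_{I,J}$.

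The closest earlier work on the negative side is by Weinreich \cite{W}, who treats the plane. He defines the dynamical degree $\lambda$ of a map on infinite polygons, and proves that $\lambda=1$ when the two diagonals have equal length. By reducing one map to symmetric octagons, he finds infinitely many pairs of diagonals of different lengths with $\lambda=4$, the largest possible value. He conjectures that $\lambda=4$ for all such pairs.

We work over $\C$ in any dimension. Let $A_1,\dots,A_r\subset\Z$ be pairwise disjoint finite sets with $\sum_j(d+1-|A_j|)=d$, and consider the map
$$
Sv_k=\bigcap_{j=1}^r\langle v_{k+s}:\ s\in A_j\rangle
$$
on polygons $(v_k)$ in $\PP^d$. It uses $N=\sum_j|A_j|$ vertices. As in \cite{W}, we measure integrability by the growth of the degrees $\deg S^t$, and put $\lambda(S)=\lim(\deg S^t)^{1/t}$.

\medskip

Our results are as follows.

\smallskip

$\bullet$ A typical skew map is as far from integrable as its degree permits (see Theorem \ref{thm:max}).

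\begin{theorem}\label{intro:max}
Suppose that no positive integer is a difference of two elements of $A_i$ and also of two elements of $A_j$, for any $i\ne j$. Then $\deg S^t=N^t$ for all $t$.
\end{theorem}

For $d$ hyperplanes this gives $\lambda=d^2$, and for two diagonals it gives $\lambda=d+2$. Among the systems of given sizes with vertices in $[1,R]$, the proportion that violates the hypothesis is $O(1/R)$. For $d=2$ the hypothesis says that the two diagonals have different lengths.

\begin{corollary}
Weinreich's conjecture holds: every truly skew pentagram map in the plane has dynamical degree $4$.
\end{corollary}

$\bullet$ For two diagonals no hypothesis on the differences is needed (see Theorem \ref{thm:two}).

\begin{theorem}\label{intro:two}
Let $r=2$ and $d\ge2$. If $A_1$ and $A_2$ are arithmetic progressions with the same difference, then $\deg S^t$ grows polynomially. In all other cases $\lambda(S)>1$.
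\end{theorem}

Thus a map defined by two diagonals has zero entropy only if it is of type $T_{I,J}$, as conjectured in \cite{KS3}.

\smallskip

$\bullet$ One step in the classification is a criterion for non-invertibility on twisted $n$-gons, Theorem \ref{thm:flat}. It shows that the duality sought in \cite{KS2} fails for a large class of chord--hyperplane maps (see Theorem \ref{thm:chord}).

\begin{theorem}\label{intro:chord}
Let $r=2$ and $|A_1|=2$. Suppose that $A_1$ contains the largest or the smallest element of $A_1\cup A_2$, and that $A_2$ is not an arithmetic progression. Then for all large primes $n$ the map $S$ has topological degree at least $2$ on twisted $n$-gons.
\end{theorem}

The proof of Theorem \ref{intro:max} borrows the notion of a stress from the rigidity theory of frameworks. A cancellation in $S^t$ would produce a finitely supported stress on the diagonals, along a hypersurface in the space of polygons. Such a stress must degenerate at both of its ends, and we show that one equation cannot provide this.

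These results do not settle the conjecture of \cite{KS3} in full. We do not treat diagonals that share vertices, nor the universal maps on tuples of polygons. The exponential growth in Theorems \ref{intro:max} and \ref{intro:two} concerns infinite polygons, and for a fixed period $n$ we prove it only under the hypothesis of Theorem \ref{thm:flat}. For three or more diagonals with common differences we have only the partial result of Remark \ref{rem:many}.

\begin{problem}
Is every skew map with $r\ge3$ and $\lambda(S)=1$ of type $T_{I,J}$?
\end{problem}

\section{Skew pentagram maps and their truncations}

\begin{definition}
A \emph{diagonal system} in dimension $d$ is a collection of pairwise disjoint sets $A_1,\dots,A_r\subset\Z$ with $1\le|A_j|\le d$ and $\sum_j(d+1-|A_j|)=d$. We put $C=\bigcup_jA_j$ and $N=|C|$, and we denote by $S$ the map defined in the introduction.
\end{definition}

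If $r=1$, then $S$ is a shift of indices. Otherwise every $A_j$ has at least two elements. We say that $S$ is \emph{defined} at a polygon if all the diagonal subspaces have the expected dimension and meet transversally.

Lift the vertices $v_k$ to vectors $V_k\in\C^{d+1}$. The meet of the $r$ subspaces is a vector $V'_k$ that depends linearly on each of the $N$ vectors $V_{k+s}$, $s\in C$. Iterating this formula represents $S^tv_k$ by a polynomial vector of degree $N^t$. The \emph{degree} $\deg S^t$ is its degree after common factors are removed. These degrees are submultiplicative, so $\lambda(S)$ exists.

\begin{example}
The classical pentagram map has $A_1=\{0,2\}$ and $A_2=\{1,3\}$. The first skew map tested in \cite{KS3} has $A_1=\{0,2\}$ and $A_2=\{1,4\}$. The inverse dented maps have $A_1=\{0,\dots,m\}$ and $A_2=\{m+1,\dots,d+1\}$.
\end{example}

For $x=(x_0,\dots,x_d)\in(\C^*)^{d+1}$, the \emph{geometric polygon} with ratios $x$ is $V_k=(x_0^k,\dots,x_d^k)$.

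\begin{definition}
Number the sets so that $p=\max A_1$ is smaller than all the other maxima. The \emph{upper truncation} is the diagonal system in dimension $d-1$ obtained by deleting the largest element of each $A_j$ with $j\ne1$. The set $A_1$ is kept, unless $|A_1|=d$, in which case it is dropped. We write $S^\flat$ for the corresponding map. The \emph{lower truncation} is defined in the same way after reversing the order of $\Z$.
\end{definition}

\begin{lemma}\label{lem:trunc}
$i)$ The map $S$ is defined at a generic geometric polygon. It is dominant onto any finite set of new vertices.

$ii)$ Put $V_k=(U_k,\ep^{-k}\phi_k)$ and $V'_k=(U'_k,\ep^{-k-p}\phi'_k)$, where $U_k,U'_k\in\C^d$. As $\ep\to0$, the map $S$ tends to
$$
U'=S^\flat U,\qquad \phi'_k=\rho_k(U)\,\phi_{k+p},
$$
and $\rho_k$ is nonzero at a generic geometric polygon $U$.

$iii)$ One has $\deg S^t\ge\deg (S^\flat)^t$. The same holds for the lower truncation.
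\end{lemma}

\begin{proof}
Take $k=0$ and multiply the last coordinate by $\ep^p$. The subspace of $A_1$ tends to the span of $(U_p,\phi_p)$ and of the vectors $(U_s,0)$ with $s\in A_1\setminus p$. For $j\ne1$, the subspace of $A_j$ tends to the span of $(0,1)$ and of the vectors $(U_s,0)$ with $s\in A_j\setminus\max A_j$. So a vector $(U',\phi')$ lies in all the limits exactly when $U'$ lies in the truncated subspaces and $\phi'=\rho\,\phi_p$. Here $\rho$ is the coefficient of $U_p$ in the expansion of $U'$ in the vectors $U_s$, $s\in A_1$.

This computation applies to any disjoint sets. By induction on $d$, it shows that if their codimensions add up to at least $d+1$, then their subspaces have zero intersection at a generic geometric polygon. Adding one more disjoint hyperplane to our system, we see that $S$ is defined there. Applying the same fact to the sets $A_j\setminus\max A_j$, $j=1,\dots,r$, in $\C^d$ shows that $\rho\ne0$. This proves $ii)$. The limit map is triangular, so it is dominant by induction, and hence so is $S$.

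For $iii)$, write $S^t$ in lowest terms, make the same substitution, and take the leading term in $\ep$. We get a polynomial vector of the same degree that represents the $t$th iterate of the limit map. Its first $d$ components represent $(S^\flat)^t$.
\end{proof}

\section{Maps of maximal degree growth}

In this section $r\ge2$, and we assume that no two of the sets $A_j$ have a common positive difference.

\begin{theorem}{\bf (=\ref{intro:max})}\label{thm:max}
Under this assumption $\deg S^t=N^t$ for all $t$.
\end{theorem}

By a \emph{hypersurface} we mean an irreducible hypersurface in the space of finitely many vertices, all other vertices being free. The theorem follows from the next statement.

\begin{proposition}\label{prop:subm}
At a generic point of any hypersurface $E$, the map $S$ is defined and is a submersion onto any finite set of new vertices.
\end{proposition}

\begin{proof}[Proof of theorem]
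We use the standard description of degree drops, cf.\ \cite{FS}. By the proposition, the image of $E$ in any finite set of new vertices is dense in that space or in a hypersurface. By induction the same holds for all iterates, and $S$ is defined along the orbit of a generic point of $E$. So the polynomial vector of degree $N^t$ representing $S^tv_k$ does not vanish on $E$. Since $E$ is arbitrary, its components have no common factor.
\end{proof}

\subsection{Stresses}

The vertices of one diagonal are linearly dependent only in codimension at least 2. The sets $A_j$ are disjoint, so their subspaces vary independently, and they fail to be transversal only in codimension 2. Hence $S$ is defined at a generic point of $E$.

From now on a \emph{diagonal} is a set $D=k+A_j$. The $r$ diagonals with the same $k$ are \emph{partners}, and their union $k+C$ is a \emph{stencil}. We write
$$
V'_k=\sum_{s\in D}c_{D,s}V_s
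$$
and call the numbers $c_{D,s}$ the \emph{weights} of $D$.

A covector vanishing on $V'_k$ is uniquely a sum of covectors $\xi_D$, one for each of the $r$ partners, with $\xi_D$ vanishing on the vertices of $D$. For a variation $\delta V$ we have $\xi_D(\delta V'_k)=\sum_sc_{D,s}\,\xi_D(\delta V_s)$. So if $S$ is not a submersion, there is a \emph{stress}. This is a nonzero, finitely supported collection of such covectors $\xi_D$ satisfying the equilibrium equations
\begin{equation}\label{eq:equil}
\sum_{D\ni s}c_{D,s}\,\xi_D=0\qquad\text{for all } s\in\Z .
\end{equation}

Suppose that a stress exists at a generic point of $E$. Call $D$ \emph{stressed} if $\xi_D\ne0$, and call a vertex $s$ \emph{active} if some term of \eqref{eq:equil} is nonzero. Let $s^-$ and $s^+$ be the first and last active vertices. One of two things happens at $s^-$.

\begin{itemize}
\item[(L1)] All diagonals contributing to \eqref{eq:equil} at $s^-$ begin at $s^-$. Then the $r$ diagonals that begin at $s^-$ are not transversal.
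\item[(L2)] Some diagonal contributing at $s^-$ begins earlier. Then its weight at its first vertex is zero.
\end{itemize}
We denote the mirror alternatives at $s^+$ by (R1) and (R2). Each of the four conditions determines the hypersurface $E$, as follows.

The weight $c_{D,s}$ vanishes exactly when $D\setminus s$ and the partners of $D$ have a common point. This locus is irreducible, as one sees by choosing the point first and the subspaces afterwards. It is a hypersurface that depends on the $N-1$ vertices of the stencil other than $s$. We call it a \emph{weight hypersurface}.

By our assumption, the $r$ diagonals beginning at $s$ have no other common vertices, even pairwise. They are not transversal exactly when their projections from $v_s$ have a common point. This is again a hypersurface, and it depends on $N-r+1$ vertices. The meet of these diagonals equals $\Phi\cdot V_s$ for a polynomial $\Phi$, which is the equation of the hypersurface. It has degree $r-1$ in $V_s$ and degree 1 in each of the other vertices. The same applies to the diagonals that end at $s$.

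\subsection{Three or more diagonals}

\begin{proof}[Proof of Proposition \ref{prop:subm} for $r\ge3$]
Since $N-r+1<N-1$, condition (L1) is incompatible with (R2), and (L2) is incompatible with (R1).

If (L1) and (R1) hold, the equation of $E$ has exactly one vertex of degree greater than 1. By (L1) this is the first vertex on which the equation depends, and by (R1) it is the last. This is impossible.

If (L2) and (R2) hold, two different weights vanish on $E$. So it suffices to show that different weights define different hypersurfaces. For two weights in one stencil this is clear, since the hypersurfaces depend on different vertices.

The vertices of a weight hypersurface are divided into $r$ groups, namely $D\setminus s$ and the partners of $D$. We claim that the hypersurface determines this division. At its generic point the $r$ subspaces share one point, and any $r-1$ of them are transversal. Hence their annihilators satisfy a unique relation $\eta_1+\dots+\eta_r=0$, in which the covectors $\eta_j$ are nonzero and pairwise non-proportional. The differential of the equation with respect to a vertex of the $j$th group is a nonzero multiple of $\eta_j$. This proves the claim.

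Now suppose that weights in the stencils $k+C$ and $k'+C$ define the same hypersurface, with $k\ne k'$. Some group of the first stencil is a whole diagonal $k+A_j$. It is then contained in some $k'+A_{j'}$. For $j'=j$ this is impossible, and for $j'\ne j$ it gives a common difference.
\end{proof}

\subsection{Two diagonals}

For $r=2$ both kinds of hypersurfaces are determinantal, and they may coincide. Write $A,B$ for the two sets. Their widths differ, and we let $A$ be the wider one, with $a=\max A-\min A$. Shifts of $A$ are \emph{long} diagonals and shifts of $B$ are \emph{short}. A long and a short diagonal share at most one vertex.

We use the following observation twice. Let $D,D'$ be partners, and let $s\in D'$ have nonzero weight. Then $V'_k$ is proportional to the projection of $V_s$ to the span of $D$ along the span of $D'\setminus s$. Therefore
\begin{equation}\label{eq:move}
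\text{moving $v_s$ alone makes the weights of $D$ generic, up to a common factor.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:subm} for $r=2$]
The hypersurface $E$ is given by the linear dependence of a set $\Delta$ of $d+1$ vertices. At its generic point no other $d+1$ vertices are dependent. Let $H$ be a covector defining the hyperplane through $\Delta$. No other vertex lies in this hyperplane. A weight $c_{D,s}$ vanishes exactly when $\Delta$ is the stencil of $D$ with $s$ removed. In particular, a diagonal contained in $\Delta$ has no zero weights.

\smallskip
\emph{Step 1: at most one weight vanishes.} Otherwise two stencils share $d+1$ vertices, so $C$ is an arithmetic progression, say with difference $\gamma$. One of the sets $A,B$ has no two elements at distance $\gamma$. Suppose this set contained a pair other than the two ends of $C$. Then the left or the right neighbours of that pair would form a pair in the other set with the same difference. Hence this set consists of the two ends of $C$, and it is $A$.

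We may take $\Delta=\{0,\gamma,\dots,d\gamma\}$. The zero weights belong to the long diagonals $\{0,(d+1)\gamma\}$ and $\{-\gamma,d\gamma\}$, at their vertices outside $\Delta$. The set $\Delta$ contains no long diagonal, so (L1) and (R1) fail. But (L2) and (R2) give $s^-=d\gamma$ and $s^+=0$, which is absurd.

\smallskip
\emph{Step 2: the stress is short.} By Step 1, conditions (L2) and (R2) cannot both hold. Reversing $\Z$ if necessary, we assume (L1) with $s^-=0$. Let $A_0$ and $B_0$ be the long and the short diagonal beginning at $0$. Both are stressed, both covectors are proportional to $H$, and
$$
\Delta=A_0\cup B_0\subset[0,a].
$$
Each of (R1) and (R2) implies $s^+\in\Delta$. So every stressed diagonal without a zero weight lies in $[0,a]$. We also note that a short diagonal contained in $\Delta$ has the form
\begin{equation}\label{eq:short}
(B_0\setminus0)\cup\{x\}\qquad\text{with } x\in A_0 .
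\end{equation}

\smallskip
\emph{Step 3: $A_0$ is the only stressed long diagonal.} Let $A'$ be another one. It has a zero weight at some vertex $s\notin\Delta$, and $\Delta$ is the disjoint union of $A'\setminus s$ and the partner $B'$ of $A'$. By \eqref{eq:short}, $A'\setminus s=A_0\setminus x$ for some $x\in A_0$. So $A$ is an arithmetic progression, with some difference $\delta$, and there are two cases. Either $A'=A_0+\delta$ and $B'$ begins at $0$, or $A'=A_0-\delta$ and $B'$ ends at $a$.

Accordingly, the partner of $A_0$ contains the vertex $-\delta$ or the vertex $a+\delta$. This vertex is not in $\Delta$, and it is not in the stencil of any short diagonal lying in $[0,a]$. Its weight is nonzero by Step 1.

The covector $\xi_{A'}$ is not proportional to $H$. Evaluate \eqref{eq:equil} on a vector killed by $\xi_{A'}$ but not by $H$. We find that the weight vector of $A_0$ is a linear combination of the weight vectors of the short diagonals in $[0,a]$. By \eqref{eq:move}, every vector supported on $A_0$ is then such a combination. But a nonzero combination has at least two nonzero entries: at the first vertex of its leftmost diagonal and at the last vertex of its rightmost diagonal. This is a contradiction.

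\smallskip
\emph{Step 4: all stressed diagonals lie in $\Delta$.} Reduce \eqref{eq:equil} modulo $H$. By Step 3, only short diagonals remain. Suppose some of their covectors are nonzero modulo $H$. Consider the first vertex of the leftmost such diagonal and the last vertex of the rightmost one. At each of these two vertices the equation has a single term, and at least one of the two weights is nonzero. This is impossible. So all covectors are multiples of $H$.

\smallskip
\emph{Step 5: the remaining configuration.} Every vertex of $A_0$ must lie on a stressed short diagonal. Apart from $B_0$, a short diagonal of the form \eqref{eq:short} exists only if $B$ is an arithmetic progression, say with difference $m$, and then it is $B_0+m$. Hence
$$
A_0=\{0,a\},\qquad a=dm,\qquad \Delta=\{0,m,\dots,dm\},
$$
and the stressed diagonals are exactly $A_0$, $B_0$ and $B_0+m$. Equations \eqref{eq:equil} say that their three weight vectors satisfy a linear relation with nonzero coefficients. The weight vector of $B_0$ vanishes at $a$, so up to a factor it is determined by the other two. The same holds for $B_0+m$, whose weight vector vanishes at $0$.

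Let $\{j,j+a\}$ be the partner of $B_0$, so that $j\ne0$. The partners of $B_0+m$ and of $A_0$ are $\{j+m,j+m+a\}$ and $B_0-j$. If $j<0$, the vertex $j$ lies neither in $\Delta$ nor in the other two stencils, and its weight is nonzero because $j+a\notin\Delta$. By \eqref{eq:move}, moving it changes the weights of $B_0$ freely and leaves the other two weight vectors unchanged. This is a contradiction. If $j>0$, the same argument applies to the vertex $j+m+a$ and the diagonal $B_0+m$.
\end{proof}

\begin{remark}\label{rem:many}
Lemma \ref{lem:trunc} extends the conclusion $\lambda>1$ to every system that has a truncation, possibly iterated, with $r\ge2$ and no common differences. For example, take $d$ disjoint hyperplanes. After $l-1$ lower and $d-1-l$ upper truncations two lines remain, each joining the $l$th and $(l+1)$st vertices of one of the hyperplanes. So if the $l$th gaps of the $d$ hyperplanes are pairwise distinct for a single value of $l$, then $\lambda(S)\ge4$.
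\end{remark}

\section{Flat polygons and non-invertibility}

Recall that a \emph{twisted $n$-gon} is a polygon with $v_{k+n}=\mu v_k$ for a projective transformation $\mu$, and that $\mathcal P_n$ denotes the space of twisted $n$-gons modulo projective equivalence. Geometric polygons are twisted $n$-gons for every $n$.

The image of the geometric polygon with ratios $x$ has the form
$$
V'_k=(F_0x_0^k,\dots,F_dx_d^k),
$$
where the $F_i(x)$ are homogeneous Laurent polynomials. If $F_0(x)=0$, the image is \emph{flat}: it lies in the hyperplane $V^0=0$. For the maps $T_{I,J}$ such a degeneration is compatible with invertibility. The next theorem shows that a transversal degeneration of this kind is not.

\begin{theorem}{\bf (Flat images)}\label{thm:flat}
Let $r\ge2$. Suppose that the hypersurface $F_0=0$ in $(\C^*)^{d+1}$ has an irreducible component $G$ that is not a coset of a subtorus. Suppose also that at some point of $G$ the map $S$ is defined and
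$$
F_1\cdots F_d\ne0,\qquad \partial F_0/\partial x_0\ne0 .
$$
Then for all large primes $n$ the map $S$ has topological degree at least $2$ on $\mathcal P_n$. In particular $\lambda(S)>1$.
\end{theorem}

\begin{proof}
Let $X$ be the space of pairs $(\mu;v_1,\dots,v_n)$, where $\mu=\mathrm{diag}(\mu_0,\dots,\mu_d)$ is taken up to a scalar. The map $S$ acts on $X$, preserves $\mu$, and has the same topological degree there as on $\mathcal P_n$. Let $\mathcal U\subset X$ be the open set where $S$ is defined and its differential is invertible.

\smallskip
\emph{Step 1: linearization.} At a geometric polygon, the variation $\delta V^i_k=w_iz^kx_i^k$ produces the variation $\delta V'^{\,i}_k=(M(z)w)_iz^kx_i^k$, where $M(z)$ is a Laurent polynomial in $z$. Put
$$
\Xi(z,x)=\det\big(F,\,M(z)e_1,\dots,M(z)e_d\big).
$$
For fixed $\mu$ the differential of $S$ splits into the modes $z^n=1$. So a geometric polygon at which $S$ is defined lies in $\mathcal U$ exactly when $\Xi(z,x)\ne0$ for all such $z$.

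A constant variation is a diagonal projective transformation, and a variation linear in $k$ is a change of $x$. Therefore, modulo $F$,
$$
(M(z)w)_i=F_iw_i+(z-1)\sum_jx_j\frac{\partial F_i}{\partial x_j}\,w_j+O\big((z-1)^2\big).
$$
Hence $\Xi(1,x)=F_0\cdots F_d$. At the given point of $G$, Euler's identity yields
\begin{equation}\label{eq:simple}
\Xi(z,x)=(z-1)\,x_0\frac{\partial F_0}{\partial x_0}\,F_1\cdots F_d+O\big((z-1)^2\big).
\end{equation}

By Lemma \ref{lem:trunc}, as $x_d\to\infty$ the ratio $\Xi(z,x)/\Xi(1,x)$ tends to $z^p$ times the same ratio for $S^\flat$. Repeating this down to dimension one, where the map is a shift, we obtain a power of $z$. These limits are valid outside finitely many hypersurfaces, which do not depend on $z$. So for a large prime $n$ and a primitive $n$th root of unity $\zeta$, none of the functions $\Xi(z,\cdot)$ vanishes identically on the hyperplane $x_1=\zeta x_0$. By the symmetry of the coordinates, we conclude:
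\begin{equation}\label{eq:double}
\text{for each $j\ge1$, the set $\mathcal U$ contains a polygon with $\mu_0=\mu_j$.}
\end{equation}
In particular $S$ is dominant on $X$. Assume from now on that it is birational. Then $S^{-1}$ is regular on the open set $S(\mathcal U)$.

\smallskip
\emph{Step 2: the flat locus.} Consider the geometric polygon at the given point of $G$. By \eqref{eq:simple}, for a large prime $n$ we have $\Xi(z,x)\ne0$ at all $n$th roots of unity $z\ne1$. So the kernel of $dS$ is one-dimensional, and it is generated by the scaling of the coordinate $V^0$.

The $n$ functions $\phi'_k=V'^{\,0}_k/V'^{\,1}_k$ have independent differentials on $X$ at this polygon. Indeed, the modes $z\ne1$ are covered by the above, and the mode $z=1$ is covered by varying $x_0$. Hence near this polygon the equations $\phi'_k=0$ define a smooth submanifold $\mathcal F\subset X$ of codimension $n$. It is invariant under the scaling of $V^0$, which does not change the image. So $S|_{\mathcal F}$ has a kernel of constant dimension one.

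The space of flat polygons in $X$ has the same dimension as $\mathcal F$. Therefore $S(\mathcal F)$ is a hypersurface germ in it. Let
$$
\Theta(\mu;V^1,\dots,V^d)=0
$$
be the irreducible equation of its Zariski closure, where $V^j=(V^j_1,\dots,V^j_n)$. By invariance under diagonal transformations, $\Theta$ is homogeneous in each $V^j$. We regard it as an equation on all of $X$, independent of $V^0$.

\smallskip
\emph{Step 3: $\Theta$ has no zeros on $S(\mathcal U)$.} Take $v\in\mathcal F$ and any $\psi\in\C^n$. Since the functions $\phi'_k$ are independent, there are polygons $v^\ep\to v$ with $\phi'_k(v^\ep)=\ep\psi_k$. Divide the coordinate $V^0$ of $v^\ep$ by $\ep$. The resulting polygons tend to the polygon with all vertices at $e_0$, which is not in $\mathcal U$. Their images tend to the polygon obtained from $S(v)$ by putting $\phi'=\psi$. This limit is not in $S(\mathcal U)$, because $S^{-1}$ is continuous there and takes values in $\mathcal U$. As $v$ and $\psi$ vary, these limits are Zariski dense in $\{\Theta=0\}$. Since $S(\mathcal U)$ is open, it misses the whole hypersurface.

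\smallskip
\emph{Step 4: contradiction.} Suppose first that $\Theta$ has positive degree in some $V^j$. By \eqref{eq:double}, $S(\mathcal U)$ contains a polygon with $\mu_0=\mu_j$. The group $GL_2$ acting on the coordinates $V^0,V^j$ commutes with this monodromy, so the whole orbit of the polygon lies in $S(\mathcal U)$. But
$$
\Theta(\mu;V^1,\dots,\alpha V^j+\beta V^0,\dots,V^d)
$$
is a binary form of positive degree in $(\alpha,\beta)$, so it has a nontrivial zero. This contradicts Step 3.

Otherwise $\Theta$ depends only on $\mu$. By Step 3, no polygon with monodromy $\mathrm{diag}(x_0^n,\dots,x_d^n)$, $x\in G$, lies in $\mathcal U$. So every translate of $G$ by an $n$-torsion point consists of geometric polygons outside $\mathcal U$. Since $G$ is not a coset, its stabilizer in the torus has codimension at least 2, and there are at least $n^2$ distinct translates. By Step 1, however, the geometric polygons outside $\mathcal U$ lie on $O(n)$ irreducible hypersurfaces. This is a contradiction for large $n$.

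\smallskip
Thus $S$ has topological degree at least 2. For a generic fixed $\mu$, a generic point of $(\PP^d)^n$ has at least $2^t$ isolated preimages under $S^t$. B\'ezout's theorem gives $2^t\le(\deg S^t)^{nd}$, so $\lambda(S)>1$.
\end{proof}

\section{Applications: the classification for two diagonals}

\subsection{A chord and a hyperplane}

For a set $B$ of $d$ integers, let $W_B(x_0,\dots,x_{d-1})=\det(x_i^s)_{i,\,s\in B}$, and let $g$ be the greatest common divisor of the gaps of $B$. We use the following theorem of Dvornicich and Zannier \cite{DZ} and of Rajan \cite{R}. \emph{For $d\ge3$ one has
$$
W_B=\text{\rm(monomial)}\cdot s_B\cdot\prod_{i<j}(x_i^g-x_j^g),
$$
where $s_B$ is either constant or an irreducible polynomial over $\C$.}

The factor $s_B$ is constant exactly when $B$ is an arithmetic progression. Otherwise it has two properties that we need.

First, its zero set in the torus is not a coset. Indeed, the exponent vector of a coset that is symmetric in $d\ge3$ variables has equal entries, and homogeneity forces them to be zero.

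Second, $s_B$ determines $B$ up to a shift. Let $g_l$ be the $l$th gap of $B$, and take the leading term of $s_B$ as $x_0\ll\dots\ll x_{l-1}\sim x_l\ll\dots\ll x_{d-1}$. It is a monomial times $(1-u^{g_l})/(1-u^g)$, where $u=x_{l-1}/x_l$. For an index with $g_l>g$ this polynomial determines $g$, and then all the gaps are determined.

\begin{theorem}{\bf (=\ref{intro:chord})}\label{thm:chord}
Let $A=\{0,a\}$, let $B$ not be an arithmetic progression, and let $\max B<a$. Then the hypothesis of Theorem \ref{thm:flat} holds.
\end{theorem}

The other case of Theorem \ref{intro:chord} is the mirror image of this one.

\begin{proof}
Note that $d=|B|\ge3$. At a geometric polygon the hyperplane of $B$ is given by the covector $h$ with components $h_i=(-1)^iW_B(x_0,\dots,\widehat{x_i},\dots,x_d)$. The new vertex is $h(V_a)V_0-h(V_0)V_a$, so
$$
F_i=h(V_a)-h(V_0)\,x_i^a,\qquad F_0=\sum_ih_i\,(x_i^a-x_0^a).
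$$
Put $b=\max B$ and $B'=(B\setminus b)\cup\{0\}$. The sets $B$ and $B'$ share exactly $d-1$ elements. They are not shifts of each other, since $B$ is not a progression. Hence $s_B$ does not divide $W_{B'}$. So at a generic point of $\Sigma=\{s_B=0\}$ we have
$$
\partial W_B/\partial x_0\ne0,\qquad W_{B'}\ne0,\qquad x_i^a\ne x_0^a\quad(0<i<d).
$$

Let $x_d\to\infty$. Then $h_d=\pm W_B(x_0,\dots,x_{d-1})$, while $h_i=O(x_d^b)$ for $i<d$. Since $a>b$ and $a>0$, the function $x_d^{-a}F_0$ is holomorphic in $1/x_d$ at zero, with value $h_d$. By the implicit function theorem, the hypersurface $F_0=0$ has a smooth branch that tends to $\Sigma$, and $\partial F_0/\partial x_0\ne0$ on it. On this branch $h_d=O(x_d^{b-a})$, so
$$
h(V_0)=\sum_ih_i=x_d^b\big(\pm W_{B'}(x_0,\dots,x_{d-1})+o(1)\big)\ne0 .
$$
Thus $S$ is defined there, and $F_i=h(V_0)(x_0^a-x_i^a)\ne0$ for $i\ge1$. The component containing this branch is not a coset, because its limit $\Sigma$ is not.
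\end{proof}

\subsection{Bi-diagonal maps}

The next statement is known in the plane \cite{W}. Its proof starts from the refactorization relation of \cite{IK}.

\begin{proposition}\label{prop:poly}
If $A$ and $B$ are arithmetic progressions with the same difference $m$, then $\deg S^t$ grows polynomially.
\end{proposition}

\begin{proof}
Write $V'=D_+V=D_-V$, where $D_+$ and $D_-$ are the difference operators supported on $A$ and $B$ whose coefficients are the weights. Let $D'_\pm$ be the same operators for $V'$. The operator $D'_+D_--D'_-D_+$ annihilates $V$. It is supported on the set $A+B$, which has only $d+1$ elements, so it is zero.

Expand $L=D_-^{-1}D_+$ in increasing powers of the shift. The relation just obtained says that $L'=D_+LD_+^{-1}$. Put $M_\pm=D_\pm^{(t-1)}\cdots D_\pm^{(0)}$, where the superscript is the time. Induction on $t$ gives
$$
V^{(t)}=M_+V,\qquad M_-L^t=M_+ .
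$$
Let $e=t(|B|-1)$. A row of $M_-$ has $e+1$ entries. They satisfy $e$ linear equations, expressing the vanishing of the $e$ coefficients of $M_-L^t$ that follow the support of $M_+$, in steps of $m$.

These equations are generically independent. To see this, take $D_\pm$ with generic constant coefficients, and let $V$ be formed by $d+1$ generic solutions of $D_+V=D_-V$. The equations then define a Pad\'e approximant of $(D_+/D_-)^t$. Since the symbols of $D_\pm$ are coprime, their only solution is $D_-^t$, up to a factor.

The coefficients of $L^t$ that occur here are rational functions of $V$ of degree $O(t^2)$, with a common denominator. By Cramer's rule, the row of $M_-$, and hence $S^tv_k$, has degree $O(t^3)$.
\end{proof}

\subsection{The classification}

\begin{theorem}{\bf (=\ref{intro:two})}\label{thm:two}
A map defined by two diagonals $A,B$ in dimension $d\ge2$ has $\lambda=1$ if and only if it is bi-diagonal. In that case its degrees grow polynomially.
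\end{theorem}

\begin{proof}
In view of Proposition \ref{prop:poly}, it remains to show that $\lambda=1$ forces the pair $(A,B)$ to be bi-diagonal. Take a counterexample of the smallest dimension. By Theorem \ref{thm:max} we have $d\ge3$.

Suppose that deleting the largest, or the smallest, element of $A\cup B$ leaves at least two elements in each set. Then this deletion is a truncation, and by Lemma \ref{lem:trunc} and minimality the remaining pair is bi-diagonal.

Assume first that both deletions are possible. If they affect the same set, say $A$, then both remaining parts of $A$ are progressions with the difference of $B$, and so is $A$. If they affect different sets, then each set survives whole in one of the two truncations, so both are progressions. Their differences agree, as either truncation shows. In both cases $(A,B)$ is bi-diagonal, a contradiction.

So one of the sets has two elements and contains an end of $A\cup B$. Up to symmetry, $A=\{0,a\}$ and $\max B<a$. By Theorems \ref{thm:chord} and \ref{thm:flat}, $B$ is an arithmetic progression, and its difference is not $a$. If $\min B<0$, deleting $\min B$ gives a pair that is not bi-diagonal, contrary to minimality. Hence $B$ lies strictly between $0$ and $a$. Then $A$ and $B$ have no common difference, and $\lambda=d+2$ by Theorem \ref{thm:max}. This contradiction completes the proof.
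\end{proof}

\end{document}
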